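\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\overline{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sp}{Sp}

\title[Regular orbits and base sizes]{Regular orbits and base sizes of symmetric and alternating groups over all finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group such that $G/Z(G)$ is $S_n$ or $A_n$, where $n\geq 5$, and let $V$ be a faithful irreducible module for $G$ over an arbitrary finite field. We determine the minimal base size of $G$ on $V$, and in particular whether $G$ has a regular orbit. This extends a theorem of Fawcett, O'Brien and Saxl, in which the field has prime order at most $n$ and $G$ is generated by a covering group and scalars. One new exception is $A_{12}\times\F_4^*$ acting on $\F_4^{16}$.
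\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a permutation group $G$ is a set of points whose pointwise stabiliser is trivial, and $b(G)$ denotes the least size of a base. Thus $b(G)=1$ says that $G$ has a regular orbit. If $X=V{:}G$ is a primitive group of affine type, then $b(X)=b(G)+1$, where $G$ acts on the irreducible module $V$. The classification of primitive groups with a base of size $2$ therefore requires us to know which irreducible linear groups have a regular orbit on vectors. We solve this problem, and compute $b(G)$, for every central extension $G$ of a symmetric or alternating group.

Let $p$ be the characteristic. Hall, Liebeck and Seitz \cite{HLS} showed that, apart from the fully deleted permutation modules, only finitely many faithful irreducible modules for covering groups of alternating groups have no regular orbit. Goodwin \cite{Goo} and K\"ohler and Pahlings \cite{KP} treated the case where $p>n$ and $G'$ is irreducible. The closest work to ours is that of Fawcett, O'Brien and Saxl \cite{FOS}. They found all exceptions when $p\leq n$, the module is irreducible over $\F_p$ for a covering group $H$ of $S_n$ or $A_n$, and $H\leq G\leq H\F_p^*$. Lee \cite{Lee1,Lee2} has since studied groups of Lie type over arbitrary finite fields; her results cover $n\in\{5,6,8\}$ when $G'$ is absolutely irreducible. Gluck \cite{Glu} determined when $S_n\times\F_q^*$ has a regular orbit on the deleted permutation module.

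If $V$ is an irreducible $FG$-module and $F$ is finite, then $V$ is absolutely irreducible over the field $\End_{FG}(V)$, and we describe $V$ over that field. The \emph{fully deleted permutation module} is the space of vectors in $\F_q^n$ with coordinate sum zero, modulo the constant vectors that it contains. We write $2.S_n^+$ and $2.S_n^-$ for the double covers in which transpositions lift to elements of order $2$ and $4$ respectively.

\begin{thm}\label{main}
Let $G$ be a finite group such that $\bG:=G/Z(G)$ is $S_n$ or $A_n$, where $n\geq5$. Let $V$ be a faithful irreducible $FG$-module, where $F$ is a finite field of characteristic $p$. Put $\F_q:=\End_{FG}(V)$, $d:=\dim_{\F_q}V$, $N:=G'$ and $z:=|Z(G)|$.
\begin{itemize}
\item[(i)] Suppose that $N=A_n$ and $V\downarrow N$ is the fully deleted permutation module (for some identification of $N$ with $A_n$), so that $A_n\leq G\leq S_n\times\F_q^*$. Then $b(G)$ is the least positive integer $b$ for which none of the following holds.
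\begin{itemize}
\item[(a)] $q^b\leq n-2$ or $q^b=n$.
\item[(b)] $G\neq A_n$, and either $q^b=n-1$ or $(n,q^b)=(6,9)$.
\item[(c)] $S_n\leq G$, and either $q^b=n+1$ and $z>1$; or $q^b=n+2$ and $pz$ is even; or $q^b=n+3$ and $p=3$; or $q^b=n+4$ and $p=2$; or $(n,q^b)=(8,16)$.
\end{itemize}
\item[(ii)] In all other cases, $G$ has a regular orbit on $V$ if and only if $(G,V)$ does not appear in Table~$\ref{tab}$. If it does appear, then $b(G)=2$, except that $b(G)=4$ for $(G,d,q)=(A_8,4,2)$, and $b(G)=3$ for
\[(G,d,q)=(A_7,4,2),\quad (S_8,8,2),\quad (A_9,8,2),\quad (A_8\times\F_4^*,4,4).\]
\end{itemize}
\end{thm}

\begin{table}[ht]
\small\centering
\begin{tabular}[t]{lll}
\hline
$N$&$d$&$q$\\ \hline
$A_5$&2&4; 16 $[5\mid z]$\\
&3&9 $[z>1]$; 11 $[z=10]$\\
&4&2; 4 $[z>1]$\\
&6&3 $[z>1]$\\
$2.A_5$&2&5, 9; 25 $[3\mid z\text{ or }(*)]$;\\
&&11, 19, 29, 31, 41, 49, 61\\
&&\quad$[\gcd(q-1,60)\mid z]$\\
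&4&3; 5 $[z=4]$\\
$A_6$&3&9\\
&6&3\\
$2.A_6$&2&9; 81 $[5\mid z]$\\
&4&3, 5; 7 $[3\mid z]$; 9 $[4\mid z]$\\
$3.A_6$&3&4; 16 $[5\mid z]$;\\
&&19, 25 $[2\mid z]$; 31 $[10\mid z]$\\
$A_7$&4&2, 4; 8 $[z>1]$\\
&8&2\\
&14&2 $[G=S_7]$\\
$2.A_7$&4&7, 9; 11 $[5\mid z]$\\
&8&3\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{lll}
\hline
$N$&$d$&$q$\\ \hline
$3.A_7$&3&25\\
&6&4, 7\\
$A_8$&4&2, 4, 8; 16 $[z>1]$\\
&8&2, 4\\
&14&2\\
$2.A_8$&8&3; 5 $[\bG=S_8,\ G\neq2.S_8^+]$\\
$A_9$&8&2, 4\\
&16, 20&2\\
$2.A_9$&8&3, 5\\
$A_{10}$&16&2\\
$2.A_{10}$&8&5\\
&16&3\\
$2.A_{11}$&16&3\\
$A_{12}$&16&4 $[z>1]$\\
&32&2\\
$2.A_{12}$&16&3\\ \hline
\end{tabular}
\medskip
\caption{Modules with no regular orbit. A condition in brackets applies to the values of $q$ since the previous semicolon. Condition $(*)$ is that some involution of $G$ maps to a transposition.}
\label{tab}
\end{table}

One cannot obtain Theorem \ref{main} from \cite{FOS} merely by regarding $V$ as a space over $\F_p$, since $Z(G)$ need not lie in $\F_p^*$. For example, $A_{12}$ has a regular orbit on its irreducible module $\F_2^{32}=\F_4^{16}$ by \cite{FOS}, but we show that $A_{12}\times\F_4^*$ has none. Even when $q=p$, the group $G$ need not contain a covering group of $\bG$, as $\GL_2(5)$ shows.

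We use the theorem of \cite{FOS} as an input, and our own arguments require no computer. They include short proofs of the cases that overlap with \cite{Glu,Goo,KP,Lee1,Lee2}, for which we claim no novelty. Since $\mathrm{Aut}(A_n)=S_n$ for $n\neq6$, we have the following consequence.

\begin{cor}
Let $X=V{:}G$ be a primitive group of affine type such that $G/Z(G)$ is almost simple with socle $A_n$, where $n\neq6$. Then $b(X)=b(G)+1$ is given by Theorem $\ref{main}$. If $G'$ does not act as on a fully deleted permutation module, then $b(X)\leq5$, and $b(X)=2$ for $n\geq13$.
\end{cor}

In \S\ref{s:prelim} we fix notation and state the results that we quote. In \S\ref{s:bounds} we give criteria for a regular orbit to exist, including one for extending the field, and in \S\ref{s:small} we treat very small dimensions. The groups with $N=A_n$ are considered in \S\ref{s:sym}, and the others in \S\ref{s:cover}, where the proof is completed. In \S\ref{s:comments} we comment on its dependence on computation.

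\section{Preliminaries}\label{s:prelim}

We keep the notation of Theorem \ref{main} throughout, regard $G$ as a subgroup of $\GL_d(q)$, and write actions on the right. Then $Z:=Z(G)=G\cap\F_q^*$. The group $N$ is $A_n$ or $2.A_n$, or else $n\in\{6,7\}$, $N$ is $3.A_n$ or $6.A_n$, and $\bG=A_n$. We write $\bar x$ for the image of $x\in G$ in $\bG$.

Eigenspaces and constituents are taken over the algebraic closure. By Clifford theory, $V\downarrow N$ has either one constituent, or two non-isomorphic constituents that are interchanged by $G$. We call $V$ \emph{stable} if it has one constituent and this is invariant under $S_n$. If $N=A_n$ and $V$ is stable, then $V\downarrow N$ extends to a module for $S_n$ defined over $\F_p$, and $G\leq S_n\times\F_q^*$.

A \emph{point} is a one-dimensional subspace of $V$. We call $V$ \emph{good} if $\bG$ has a regular orbit on points. Equivalently, $G\F_q^*$ has a regular orbit on $V$, in which case so does $G$.

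\begin{lemma}\label{base}
The number $b(G)$ is the least $b$ such that $G$ has a regular orbit on $V\otimes\F_{q^b}$.
\end{lemma}

\begin{proof}
As a $G$-set, $V\otimes\F_{q^b}$ is isomorphic to $V^b$.
\end{proof}

We say that \emph{the table is correct} for $(G,V)$ if the first assertion of Theorem \ref{main}(ii) holds for this pair. When each module in \cite[Table 1]{FOS} is written over its endomorphism field, \cite[Theorem 1.1(ii)]{FOS} gives the following.

\begin{thm}[\cite{FOS}]\label{FOS}
Suppose that $p\leq n$, that $H\leq G\leq H\F_p^*$ for a covering group $H$ of $S_n$ or $A_n$, and that $V$ is irreducible as an $\F_pH$-module. If $V$ is not as in Theorem $\ref{main}${\rm(i)}, then the table is correct for $(G,V)$.
\end{thm}

For $p=2$, the \emph{basic spin module} of $S_n$ is $D^{(\lfloor n/2\rfloor+1,\lfloor(n-1)/2\rfloor)}$, of dimension $2^{\lfloor(n-1)/2\rfloor}$ \cite{Ben}. We use the same name for the constituents of its restriction to $A_n$. The next result is obtained by applying \cite[Lemmas 4.4 and 4.8]{FOS} to $G\F_q^*$.

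\begin{thm}[\cite{FOS}]\label{reduction}
Suppose that $N=A_n$, $n\geq11$, $p\leq n$ and $q\neq p$. If $V$ is neither stable nor good, then $p=2$ and $n\leq20$, and if also $n\geq15$, then $V$ is a basic spin module.
\end{thm}

\begin{thm}[\cite{KT}]\label{KT}
If $N=2.A_n$ and $n\geq8$, then $d\geq2^{\lfloor(n-2-\kappa)/2\rfloor}$, where $\kappa=1$ if $p\mid n$ and $\kappa=0$ otherwise.
\end{thm}

Degrees, fields and values of particular ordinary and Brauer characters for $n\leq14$ are taken from \cite{Atlas,HM,BAtlas}, to which we refer as \emph{the character tables}.

\section{Bounds for fixed points and change of field}\label{s:bounds}

For each subgroup of prime order of $\bG$, choose $x\in G$ such that $\bar x$ generates it, and let $\mathcal X$ be the set of chosen elements. Let $f(x)$ be the proportion of points fixed by $x$. Clearly $V$ is good if
\begin{equation}\label{sum}
\Sigma:=\sum_{x\in\mathcal X}f(x)<1.
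\end{equation}
This method, and Lemma \ref{codim}(i) below, are standard; see \cite{FOS,Goo,HLS}. Let $\pi_n$ be the number of subgroups of prime order of $S_n$. The numbers of subgroups of order $r$ are as follows.
\[
\begin{array}{c|rrrrrr}
n&5&6&7&8&9&10\\ \hline
r=2&25&75&231&763&2619&9495\\
r=3&10&40&175&616&2884&15520\\
r=5&6&36&126&336&756&19656\\
r=7&&&120&960&4320&14400\\ \hline
\pi_n&41&151&652&2675&10579&59071
\end{array}
\]
Also $\pi_{11}=711536$, $\pi_{12}=6180307$ and $\pi_{13}<10^8$. The groups $A_5$, $A_6$, $A_7$ and $A_9$ have $15$, $45$, $105$ and $1323$ involutions.

\begin{lemma}\label{count}
Let $\bar x$ have prime order $r$. Suppose that every eigenspace of $x$ has codimension at least $c$, where $c$ is real and $0<c\leq d/2$. Then $f(x)<q^{-c}+q^{c-d}\leq2q^{-c}$. If $r\nmid q-1$, then $f(x)<q^{-c}$.
\end{lemma}

\begin{proof}
If the eigenspaces have dimensions $d_i$, then $\sum(q^{d_i}-1)\leq q^{d-c}+q^c-2$ by convexity. The ratio of two eigenvalues is an $r$th root of unity, so at most one eigenvalue lies in $\F_q$ when $r\nmid q-1$.
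\end{proof}

Below, the letter $c$ in a count always denotes such a lower bound for the codimensions.

\begin{lemma}\label{codim}
{\rm(i)} If $k$ conjugates of $\bar x$ generate a group containing $A_n$, then every eigenspace of $x$ has codimension at least $d/k$.

{\rm(ii)} If $p=2$ and an involution $x$ inverts an element $y$ of odd order, then $C_V(x)$ has codimension at least $(d-\dim C_V(y))/2$.
\end{lemma}

\begin{proof}
In (i), a common eigenvector of the corresponding conjugates of $x$ would be fixed by $N$. In (ii), $x$ interchanges the eigenspaces of $y$ other than $C_V(y)$ in pairs.
\end{proof}

By \cite[Lemma 6.1]{GS}, we may take $k=n-1$ for a transposition, and $k=\lfloor n/2\rfloor$ for any other element of prime order when $n\geq7$. Thus for $n\geq7$,
\begin{equation}\label{general}
\Sigma<n(n-1)q^{-\lceil d/(n-1)\rceil}+2\pi_nq^{-\lceil d/\lfloor n/2\rfloor\rceil}.
\end{equation}
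For $n\leq7$ we may take $k=3$ for a double transposition and $k=2$ for an element of order $5$ or $7$. We may also take $k=2$ for a $3$-cycle when $n=5$.

\begin{lemma}\label{spin}
Suppose that $|Z(N)|$ is even. Then $d$ is even, and every eigenspace of every $x\in\mathcal X$ has dimension at most $d/2$. In particular, $V$ is good if $q^{d/2}\geq2\pi_n$.
\end{lemma}

\begin{proof}
Let $\bar x$ have order $r$. If $r=2$, take $\bar y=(34)$ when $\bar x=(12)$, and $\bar y=(13)(24)$ when $\bar x=(12)(34)\cdots$. The relations in the double covers give $x^y=-x$, so $x$ has two eigenspaces of dimension $d/2$.

Let $r$ be odd. Every lift to $N$ of a double transposition has $-1$ as a power. It therefore suffices to find $g$ such that $\gen{\bar x,\bar x^{\bar g}}'$ contains a double transposition, for then $x$ and $x^g$ have no common eigenvector. If $r\geq5$ and $\bar x=(1\,2\dots r)\cdots$, take $\bar g=(123)$. Then $[\bar x,\bar g]$ is a $3$-cycle whose conjugates under $\gen{\bar x}$ generate $A_r$. If $r=3$, then $\bar x$ normalises but does not centralise a four-group of double transpositions: use $\gen{(12)(34),(13)(24)}$ if $\bar x=(123)$, and $\gen{(14)(25),(25)(36)}$ if $\bar x=(123)(456)\cdots$. Take $\bar g\neq1$ in this four-group.
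\end{proof}

The next lemma allows us to enlarge the field and the group of scalars together.

\begin{lemma}\label{ext}
Let $V_0=\F_s^d$, and let $K$ be an insoluble subgroup of $\GL(V_0)$ containing $\F_s^*$. If $q=s^e$ and $e>b(K)$, then $K\F_q^*$ has a regular orbit on $V_0\otimes\F_q$.
\end{lemma}

\begin{proof}
Write $\F_q=\F_s(\theta)$. Suppose first that $e\geq3$. Choose a linearly independent base $v_1,\dots,v_m$ for $K$ with $2\leq m<e$, and put $v:=\sum\theta^{i-1}v_i$. Suppose that $vg=\lambda v$ with $g\in K$. Comparing coefficients of the $v_i$, we see that $\lambda U\subseteq U$, where $U$ is the $\F_s$-span of $1,\theta,\dots,\theta^{m-1}$. So $\lambda$ is a polynomial in $\theta$ of some degree $j<m$. If $j>0$, then $\lambda\theta^{m-j}\notin U$. Hence $\lambda\in\F_s^*$, and $\lambda^{-1}g$ is an element of $K$ fixing each $v_i$, so $g=\lambda$.

Now let $e=2$, and let $v$ lie in a regular orbit of $K$. Put $k:=|K/\F_s^*|$. The points $\gen{v+\theta w}$ with $w\in V_0\setminus\gen v$ are distinct, and their number is $s^d-s\geq(s-1)(k-1)$. Suppose that one of them is fixed, with eigenvalue $\lambda$, by an element $x$ of prime order modulo scalars. Since $v$ is not an eigenvector of $x$, we have $\lambda\notin\F_s$ and $\gen{v,w}=\gen{v,vx}$. This subspace is $x$-invariant and is determined by $x$, and $x$ is not scalar on it. So $x$ fixes at most two of our points.

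If $s\geq3$, we are done, since $K/\F_s^*$ has fewer than $k-1$ subgroups of prime order. If $s=2$, then $\lambda$ and $x$ have order $3$, and $K$ has fewer than $(k-1)/2$ subgroups of order $3$.
\end{proof}

\begin{prop}\label{prime}
If $q=p\leq n$ and $V$ is not as in Theorem $\ref{main}${\rm(i)}, then the table is correct for $(G,V)$.
\end{prop}

\begin{proof}
By Theorem \ref{FOS} we may assume that $\bG=S_n$ and $p$ is odd. Let $t\in G$ map to a transposition.

Suppose that $(\lambda t)^2\in Z(N)$ for some $\lambda\in\F_p^*$. Then $H:=\gen{N,\lambda t}$ is a covering group of $S_n$ and $G\F_p^*=H\F_p^*$, so $V$ is good unless $(N,d,p)$ occurs in Table \ref{tab}. Assume that it occurs. If $p=3$, or if $p=5$ (so that $N=2.A_n$), then $\lambda^2\in Z(N)$, so we may take $\lambda=1$ and apply Theorem \ref{FOS} to $G$. If $p=7$, then $(N,d)=(2.A_7,4)$ and $|N|>|V|$.

Suppose that there is no such $\lambda$. Then $t^2$ is a non-square, and either $N=A_n$ or $p\equiv1\pmod4$. This excludes $(N,d,p)=(2.A_8,8,5)$, as that module extends to $2.S_8^\pm$ over $\F_5$. A product of $k$ disjoint transpositions has a lift whose square lies in $t^{2k}Z(N)$, so odd involutions fix no points. Hence $V$ is good if $N\F_p^*$ has a regular orbit on an irreducible $\F_pN$-submodule $W$ of $V$.

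If $W\neq V$, then $W$ is absolutely irreducible and not stable. By Theorem \ref{FOS}, the only cases to consider have $p=5$, $n\in\{9,10\}$ and $d=16$, and here $V$ is good by Lemma \ref{spin}. If $W=V$, the cases to consider are
\[(N,d,p)=(A_5,6,3),\ (A_6,6,3),\ (2.A_5,2,5),\ (2.A_5,4,5),\ (2.A_6,4,5).\]
Here $t^2$ generates $\F_p^*$, so $G$ contains $N\F_p^*$ and has no regular orbit. This agrees with Table \ref{tab}.
\end{proof}

From now on, except in \S\ref{s:deleted} and \S\ref{s:proof}, we assume that \emph{$q$ is not a prime less than or equal to $n$, and $V$ is not as in Theorem $\ref{main}${\rm(i)}}. So if $q$ is odd, then $q\geq7$, and $q\geq9$ when $n\geq7$.

\section{Modules of small dimension}\label{s:small}

\begin{lemma}\label{natural}
The table is correct if $d=2$ or $(N,d)=(A_8,4)$.
\end{lemma}

\begin{proof}
Suppose first that $N=\SL_d(s)$ acts naturally, where $(d,s)$ is $(2,4)$, $(2,5)$, $(2,9)$ or $(4,2)$. Then $q=s^e$ and $G\leq\GL_d(s)\F_q^*$. If $e<d$, then $N$ has no regular orbit by Lemma \ref{base}, and if $e>d$, then $V$ is good by Lemma \ref{ext}.

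Let $e=d$. The vectors with trivial stabiliser in $N$ correspond to the ordered bases of $\F_s^d$, and are permuted regularly by $\GL_d(s)$, which normalises $G$. Fix such a vector $v$, and for $\lambda\in\F_q^*$ define $g_\lambda\in\GL_d(s)$ by $vg_\lambda=\lambda v$. The determinant of $g_\lambda$ is the norm of $\lambda$. The stabiliser of $v$ in $\GL_d(s)\F_q^*$ consists of the elements $\lambda^{-1}g_\lambda$ and is cyclic of order $(q-1)/(s-1)$. It meets $NZ$ non-trivially exactly when $Z$ contains an element of norm $1$ outside $\F_s$. This gives the stated conditions on $z$. If $G\neq NZ$, then $s=5$, and the stabiliser has order $6$ and contains an involution mapping to a transposition. This gives $(*)$.

Otherwise $N=2.A_5$, $G=NZ$, $p\neq2,5$ and $q\equiv\pm1\pmod5$. Each of the $31$ elements of $\mathcal X$ fixes at most two points, so $V$ is good if $q>61$. If $q=9$, then $|N|>|V|$. In the remaining cases $p\geq7$, so point stabilisers in $A_5$ are cyclic. For $r=5,3,2$, the number of points with stabiliser of order $r$ is $12,20,30$ if $2r\mid q-1$, and is zero otherwise. So $V$ is good for $q=59$, while for $q\in\{11,19,29,31,41,49,61\}$ these points exhaust all $q+1$. The stabiliser in $N$ of such a point is cyclic of order $2r$ and acts faithfully on it, so a vector spanning the point has non-trivial stabiliser in $G$ exactly when $2r\mid z$. The result follows.
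\end{proof}

\begin{lemma}\label{three}
The table is correct if $d=3$.
\end{lemma}

\begin{proof}
Here $G=NZ$, and $N$ is $A_5$ with $p\neq2,5$, or $A_6$ with $p=3$, or $3.A_6$, or $3.A_7$ with $p=5$. An involution fixes at most $q+2$ points. An element of odd prime order has one-dimensional eigenspaces and fixes at most three. By \eqref{sum}, $V$ is good if $q\geq19$, $53$ or $625$ for $n=5$, $6$ or $7$ respectively. In view of the character fields, this leaves
\[A_5\colon q=9,11;\quad A_6\colon q=9;\quad 3.A_6\colon q=4,16,19,25,31,49;\quad 3.A_7\colon q=25.\]
If $q\in\{4,9,25\}$, then either $G=N$, or $q$ is odd and $G\geq N\times\gen{-1}$, and Theorem \ref{FOS} applied to these two groups gives the result.

Let $q=16$. If $5\mid z$, then $|G|>|V|$. Otherwise $G=N\leq\SL_3(4)$. The fixed spaces of the $45$ involutions form a single orbit of $2$-subspaces of $\F_4^3$, whose length divides $45$. So one of the $21$ such subspaces has trivial pointwise stabiliser, and Lemma \ref{base} applies.

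In the other cases $p\nmid|N|$, and $N\times\gen{-1}$ is the reflection group $H_3$ or $G_{27}$. Its $15$ or $45$ mirrors intersect as they do over $\mathbb C$ (see \cite{OT}). For $H_3$ there are $6,10,15$ points on $5,3,2$ mirrors, and for $G_{27}$ there are $36,45,120$ points on $5,4,3$ mirrors. These multiple points include the $1$-eigenspaces of the elements of order $2$ and $5$ in $N$. Each mirror contains $6$ or $16$ multiple points, and the number of points on no mirror is $(q-5)(q-9)$ or $(q-19)(q-25)$ respectively. For $q=49$ this number is $720>3\cdot76$, so $V$ is good.

For $q=11,19,31$ it is $12,0,72$, so $V$ is not good. Thus there is no regular orbit if $q=19$ and $2\mid z$, or if $q\in\{11,31\}$ and $10\mid z$. If $z$ is odd, take $v$ on exactly one mirror. The stabiliser of $v$ is a $2$-group, since it centralises a reflection, so it lies in $N$. It is trivial since $\gen v$ is not a multiple point. Finally, if $q\in\{11,31\}$ and $5\nmid z$, take $v$ on no mirror. The stabiliser of $\gen v$ in $\bG$ has odd order at least $5$. Its order is $5$, as a Sylow $3$-subgroup of $3.A_6$ is irreducible. The corresponding element of order $5$ in $N$ multiplies $v$ by a primitive fifth root of unity, so $v$ lies in a regular orbit of $G$.
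\end{proof}

\section{Symmetric and alternating groups}\label{s:sym}

Throughout this section $N=A_n$.

\subsection{Odd characteristic}

\begin{prop}\label{odd}
If $p$ is odd and $d\geq4$, then $V$ is good.
\end{prop}

\begin{proof}
If $p\leq n$ and $V$ is stable, apply Theorem \ref{FOS} and Lemma \ref{ext} to $S_n\times\F_p^*$. So assume that $p>n$ or that $V$ is not stable.

If $n=5$, then $d\in\{5,6\}$, and Lemma \ref{codim} gives $\Sigma<25(7^{-2}+7^{-3})+32\cdot7^{-5/2}<1$. If $n=6$ and $p\geq7$, then $d\geq8$ and the character tables allow $c=3$, so $\Sigma<302\cdot7^{-3}<1$. If $n=6$ and $p\leq5$, then $p=3$, $d=6$ and $V\downarrow N$ has two constituents. We may take $c=2$ for double transpositions and $c=3$ otherwise, so $\Sigma<45(9^{-2}+9^{-4})+212\cdot9^{-3}<1$.

For $n=7,8,9,10$ the character tables give $d\geq10,21,21,28$ respectively, except that $d$ may be $14$ or $20$ when $n=8$ and $p\geq11$. In each case \eqref{general} gives $\Sigma<1$.

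Let $n\geq11$. By Theorem \ref{reduction} we may assume that $p>n$. We claim that $d\geq n(n-3)/2$. This holds for stable $V$, because for $n\geq9$ no irreducible complex character of $S_n$ has degree strictly between $n-1$ and $n(n-3)/2$ \cite{Ras}. It remains to show that the character of a self-conjugate partition of $n\geq10$ has degree at least $n(n-3)$. For $n=10,11$ the least such degrees are $448,252$. For $n\geq12$, first remove the corner node if the diagram is a square, and then remove a symmetric pair of nodes in either order. The branching rule and induction give degree at least $2(n-3)(n-6)\geq n(n-3)$, proving the claim. Now \eqref{general} gives $\Sigma<(n+1)^{-1}+2\,n!\,(n+1)^{3-n}<1$.
\end{proof}

\subsection{Characteristic two}

Now $G=H\times Z$, where $H$ is $S_n$ or $A_n$, and $q\geq4$. We take $\mathcal X\subseteq H$.

Suppose that $V$ is a basic spin module, and that $x$ is a product of $k$ cycles of odd prime length $r$. Unless $H=A_n$ and $r\geq n-1$, the Brauer character $\chi$ of $V$ satisfies
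\begin{equation}\label{value}
\chi(x)=\Big(\frac2r\Big)^k\,2^{-k(r-1)/2}\,d,
\end{equation}
where $(\frac2r)$ is the Legendre symbol. This follows from Schur's formula for the complex basic spin characters; see \cite{Ben,HH}.

\begin{lemma}\label{basic}
Let $V$ be a basic spin module, where $n\geq9$. We may take $c=d/4$ for an involution that moves every letter, and $c=d/2$ for every other $x\in\mathcal X$.
\end{lemma}

\begin{proof}
By \eqref{value}, a $3$-cycle fixes no non-zero vector, and an element of type $3^2$ has a fixed space of dimension $d/2$. An involution inverts a $3$-cycle if it fixes a letter, and inverts an element of type $3^2$ otherwise, so Lemma \ref{codim}(ii) applies. For elements of odd order $r$, use \eqref{value} if $r<n-1$. If $r\geq n-1$, then two conjugates of $x$ generate $A_r$, which is perfect and fixes no non-zero vector.
\end{proof}

\begin{prop}\label{even}
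If $p=2$, $d\geq4$ and $(n,d,q)\neq(12,16,4)$, then the table is correct.
\end{prop}

\begin{proof}
Suppose first that $V=V_0\otimes\F_q$ for an $\F_2H$-module $V_0$. By Theorem \ref{FOS} and Lemma \ref{ext}, we may assume that $(H,V_0)$ appears in Table \ref{tab}. By Lemmas \ref{base} and \ref{ext}, once $H$ has a regular orbit for some $q$, the module is good for all larger $q$. The case $(n,d)=(8,4)$ is in Lemma \ref{natural}. Recall that the transvections of $\GL_4(2)\cong A_8$ have cycle type $2^4$.

\emph{Case $(n,d)=(5,4)$.} Here $H=\Sigma\mathrm L_2(4)$ acts on $V_0=\F_4^2$, and a pair of vectors whose determinant is not in $\F_2$ is a base. So $H$ has a regular orbit for $q=4$, while $|H\times\F_4^*|>4^4$.

\emph{Case $(7,4)$.} Since $A_7$ contains no transvections, any three independent vectors of $V_0$ form a base. Also $|A_7|>4^4$ and $|A_7\times\F_8^*|>8^4$.

\emph{Cases $(7,8)$ and $(8,8)$.} Here $V_0=W\oplus W^*$, where $A_8=\GL(W)$ and the odd elements of $S_8$ interchange the summands. The quadratic form $Q(w+\phi)=\phi(w)$ is the only non-zero one invariant under $A_8$, so it is invariant under $S_8$. Let $\F_q=\F_2(\theta)$ have degree $e$, and write $u\in V$ as $\sum_{i<e}\theta^i(w_i+\phi_i)$.

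Suppose that $Q(u)\neq0$ and that the matrix $(\phi_i(w_j))$ is not symmetric. An element of $S_8$ fixing $\gen u$ then fixes $u$. It cannot be odd, for it would interchange each $w_i$ with $\phi_i$ and preserve the polar form. So the stabiliser of $\gen u$ is the subgroup of $\GL(W)$ fixing every $w_i$ and $\phi_i$.

Let $(e_i)$ and $(f_i)$ be dual bases. For $q=8$, take $(w_i)=(e_1,e_2,e_3)$ and $(\phi_i)=(f_2,f_3,f_1)$. Then $Q(u)=\theta+\theta^2+\theta^3\neq0$ and the stabiliser is trivial. For $q=4$, take $(e_1,e_2)$ and $(f_4,f_1)$. Then $Q(u)=\theta$, and the stabiliser is a Sylow $2$-subgroup of $\GL(\gen{e_2,e_3,e_4})$. Its involutions are transvections, so it meets $S_7$ trivially, and $V$ is good for $S_7$. However, $A_8$ has no regular orbit for $q=4$: the pointwise stabiliser of a $2$-subspace containing $w_0,w_1$ has order $96$, and its orbit on $(\phi_0,\phi_1)$ has length at most $16$.

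\emph{Case $(9,8)$.} We have $|A_9|>4^8$. Let $q=8$. By \eqref{value}, elements of type $3,3^2,3^3,5,7$ have fixed spaces of dimension $0,4,2,0,2$. Only the last have other eigenvalues in $\F_8$, and these are simple. With Lemma \ref{basic},
\[\Sigma<(1323+1680)8^{-4}+1120\cdot8^{-6}+4320(8^{-6}+6\cdot8^{-7})<1.\]

\emph{Cases $(7,14)$ and $(8,14)$.} By restriction it suffices to treat $S_8$, with $q=4$. The Brauer character has values $2,-1,-1,0$ on types $3,3^2,5,7$, so we may take $c=7$ for these. Involutions of type $2,2^2,2^3,2^4$ invert elements of type $3,5,5,3^2$, which gives $c=4,6,6,5$. Hence
\[\Sigma<28\cdot4^{-4}+630\cdot4^{-6}+105\cdot4^{-5}+2\cdot1912\cdot4^{-7}<1.\]

\emph{Case $(9,20)$.} The character has values $-4,-1,2,0,-1$ on types $3,3^2,3^3,5,7$, and every involution inverts a $3$-cycle. So we may take $c=8$ throughout, and $2\pi_9<4^8$.

\emph{Cases $(9,16)$ and $(10,16)$.} It suffices to treat $S_{10}$, with $q=4$. An involution of type $2^5$ inverts an element of type $5^2$, which gives $c=6$. By \eqref{value}, elements of order $5$ and $7$ have fixed spaces of dimension at most $6$. With Lemma \ref{basic},
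\[\Sigma<945\cdot4^{-6}+(8550+2\cdot15520)4^{-8}+34056\cdot4^{-10}<1.\]

\emph{Case $(12,32)$.} Lemma \ref{basic} gives
\begin{equation}\label{twelve}
\Sigma<10395\cdot2^{-16}+2\pi_{12}\cdot2^{-32}<1.
\end{equation}

Now suppose that $V$ cannot be realised over $\F_2$. Then $H=A_n$, $V$ is not stable, and $q$ is a power of $4$. Let $n\geq15$. By Theorem \ref{reduction} we may assume that $V$ is a basic spin module and $n\leq20$. Lemma \ref{basic} gives $\Sigma<2027025\cdot4^{-16}+2\cdot16!\cdot4^{-32}<1$ for $n\leq16$, and $\Sigma<2\cdot20!\cdot4^{-32}<1$ for $n\geq17$.

Let $n\leq14$. If $d\geq128$, then we may take $c=19$, and $4^{19}>2\cdot14!$. Otherwise, by the character tables, $(n,d)=(6,8)$, or $V$ is a basic spin module with $(n,d)=(11,16)$, $(12,16)$ or $(13,32)$. In the first case $V$ is projective and we may take $c=4$, with $2|\mathcal X|=242<4^4$. In the last case $2\pi_{13}<4^{16}$. If $d=16$ and $q\geq16$, then \eqref{twelve} holds.

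Finally, let $(n,d,q)=(11,16,4)$. The module extends to $A_{12}$, which has a vector $v$ with trivial stabiliser by Theorem \ref{FOS}. The stabiliser of $\gen v$ in $A_{12}$ has order at most $3$, so it meets some conjugate of $A_{11}$ trivially. Thus $V$ is good.
\end{proof}

\begin{prop}\label{A12}
If $(n,d,q)=(12,16,4)$, then $A_{12}$ has a regular orbit on $V$, but $A_{12}\times\F_4^*$ does not.
\end{prop}

\begin{proof}
The first statement is part of Theorem \ref{FOS}. We show that $V$ is not good.

Let $E$ be the fully deleted permutation module over $\F_4$, with the quadratic form $Q(u)=\sum_{i<j}u_iu_j$. This embeds $A_{12}$ in $\Omega:=\Omega_{10}^+(4)$. A $3$-cycle has eigenvalues $\omega,\omega^{-1},1^8$ on $E$, where $\omega$ has order $3$, so it fixes no non-zero vector of a half-spin module for $\Omega$. The irreducible modules for $A_{12}$ of dimension at most $16$ have dimensions $1,10,16,16$, and the last two are conjugate under $S_{12}$. So we may take $V$ to be a half-spin module.

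We use the following standard facts (see \cite{Igu} and \cite[\S2]{Lie}). For a singular point $\gen u$ of $E$, the unipotent radical of its stabiliser in $\Omega$ has an $8$-dimensional fixed space $V_u$ on $V$. The stabiliser acts on the points of $V_u$ through $\Omega(u^\perp/\gen u)=\Omega_8^+(4)$, for which $V_u$ is a half-spin module. In particular, $V_u$ carries a quadratic form, with $4^7-4^3=16320$ non-singular points. The group $\Omega$ has two orbits on the points of $V$. One consists of the $5\cdot17\cdot65\cdot257$ pure spinors, and the other of the non-singular points of the spaces $V_u$.

The first orbit is smaller than $|A_{12}|$. So it suffices to show that the stabiliser $K$ of $\gen u$ in $A_{12}$ has no regular orbit on the non-singular points of $V_u$.

Let $a\in\F_4$ occur $n_a$ times as a coordinate of $u$. Since $\sum n_aa=0$, the $n_a$ have equal parity. Then $0=Q(u)=\sum\binom{n_a}2a^2$ shows that the $n_a$ with $a\neq0$ are congruent modulo $4$, and so is $n_0$, since $\sum n_a=12$. The possible multiplicities are therefore
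\[(8,4,0,0),\ (9,1,1,1),\ (4,4,4,0),\ (5,5,1,1),\ (6,2,2,2),\ (3,3,3,3).\]
The group $K$ consists of the even permutations that induce an element of $\AGL_1(4)=A_4$ on the values of the coordinates. In the first three cases $|K|\geq24^3\cdot3/2>16320$.

\emph{Type $(5,5,1,1)$.} Here $u^\perp/\gen u=E_1\perp E_2$, where $E_i$ is the deleted permutation module of the $i$th factor of $A_5\times A_5\leq K$. The two half-spin modules of $\Omega(E_i)$ restrict to the natural module $W_i$ of $A_5=\SL_2(4)$ and its Frobenius twist, since their tensor product is $E_i$. With suitable labelling, $V_u$ is therefore the orthogonal sum of $W_1\otimes W_2$ and its Frobenius twist. So we may identify vectors with pairs of $2\times2$ matrices, with the action $(A,B)\mapsto(g^{-1}Ah,g^{-1}Bh)$, and the singular vectors of each summand are the singular matrices. For a non-singular vector we may thus assume that $A$ is invertible. Its stabiliser is then isomorphic to the centraliser of $BA^{-1}$ in $\SL_2(4)$, which is never trivial.

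\emph{Type $(6,2,2,2)$.} Here $K=(S_6\times(S_2\wr C_3))\cap A_{12}\cong S_6\times A_4$. Only one irreducible module $S$ for $A_6$ has no non-zero vector fixed by a $3$-cycle, and it extends to the natural module $\F_4^4$ for $S_6\cong\Sp_4(2)$. So $V_u\downarrow A_6$ has two composition factors $S$. If it is not semisimple, its endomorphism ring is commutative and $A_4'$ acts trivially. Otherwise $V_u=S\otimes M$ with $\dim M=2$, and we may assume that $A_4$ is faithful on the points of $M$. Its image is then a Borel subgroup $B$ of $\PGL_2(4)$. As $B$ has trivial centraliser, $K$ acts on points as $\Sp_4(2)\times B$.

Write a vector as $a\otimes m_1+b\otimes m_2$, where $B$ fixes $\gen{m_2}$. The orbits of $\Sp_4(2)$ on the points of $S$ have lengths $15,30,40$. So we may assume that $a$ and $b$ are independent. Each point of $S$ lies in $5$ totally isotropic and $16$ non-degenerate $2$-subspaces. Since $40\cdot16<720$, some $1\neq g\in\Sp_4(2)$ fixes both $\gen a$ and $\gen{a,b}$. The product of $g$ with a suitable element of $B$ fixes our point.

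\emph{Type $(3,3,3,3)$.} Here $K=(S_3\wr A_4)\cap A_{12}$, and $u^\perp/\gen u=E_1\perp\dots\perp E_4$, where $E_i$ is a hyperbolic plane whose isometry group is the $i$th factor $S_3$. Thus $T:=O_3(K)$ is a split maximal torus of $\Omega_8^+(4)$, and $K/T$ is the unique subgroup of index $2$ in the Weyl group. Hence $K$ is invariant under triality, and we may replace $V_u$ by $E_1\perp\dots\perp E_4$.

Let $(v_1,\dots,v_4)$ be non-singular. If some $v_i$ is zero, the vector is fixed by a $3$-cycle. If two of the $v_i$ are non-singular, it is fixed by the product of the reflections in them. Otherwise exactly three of the $v_i$ are singular and non-zero. Since $S_3$ is transitive on the six such vectors of $E_i$, our vector is fixed by an element of order $3$ in $S_3\wr A_4$ that permutes these three summands, and this element lies in $K$.
\end{proof}

\subsection{The fully deleted permutation module}\label{s:deleted}

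Here $q$ is arbitrary. Call a subset of $\F_q$ \emph{rigid} if its stabiliser in $\AGL_1(q)$ is trivial.

\begin{lemma}\label{rigid}
Let $q\geq8$ and $3\leq k\leq q/2$. If $(k,p)$ is $(3,3)$ or $(4,2)$, or if $(k,q)=(8,16)$, then every $k$-subset of $\F_q$ with sum zero is invariant under a non-trivial translation. Otherwise there is a rigid $k$-subset with sum zero.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of primes dividing $q-1$. The group $\AGL_1(q)$ has $(q-1)/(p-1)$ subgroups of order $p$ and $q\nu$ other subgroups of prime order. A subgroup of order $r$ preserves $\binom{\lfloor q/r\rfloor}{\lfloor k/r\rfloor}$ subsets of size $k$ if $r\mid k$, or if $r\neq p$ and $r\mid k-1$, and preserves none otherwise. This number is at most $B:=\binom{\lfloor q/2\rfloor}{\lfloor k/2\rfloor}$. Cancelling factors gives
\[R:=\binom qk\Big/B\ \geq\ \prod_{i=1}^{\lceil k/2\rceil}\frac{q-2i+1}{2i-1},\]
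and every factor on the right is at least $1$. If $p\nmid k$, then $R\geq(q-1)(q-3)/3>q\nu$. So there is a rigid $k$-subset, and one of its translates has sum zero.

Let $p\mid k$. If $k\leq4$, a $k$-subset with sum zero is a coset of an additive subgroup. So let $k\geq5$; then $q$ is not prime and $q\geq16$. For a non-trivial additive character $\psi$ we have $\prod_a(1+\psi(a)X)=(1-(-X)^p)^{q/p}$. This yields the formula of Li and Wan \cite{LW} for the number of $k$-subsets with sum zero:
\[\sigma=\frac1q\left(\binom qk+(-1)^{k+k/p}(q-1)\binom{q/p}{k/p}\right)>\Big(\frac Rq-1\Big)B.\]
It therefore suffices that $R\geq q^2(\nu+1)$. The product above shows this for $q\geq64$, and for $q\in\{25,27,32,49\}$ when $k\geq7$.

For $(k,q)=(6,16),(5,25),(6,27),(6,32)$ we have $\sigma=448$, $2130$, $10998$, $27776$. When $p=2$, a $6$-subset with sum zero is not invariant under any non-trivial translation. So the numbers of non-rigid subsets with sum zero are at most
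\[16(10+3),\qquad25\cdot66+6\cdot5,\qquad27\cdot286+13\cdot36,\qquad0,\]
each of which is less than $\sigma$. Finally, let $(k,q)=(8,16)$, so that $\sigma=870$. Each of the $15$ non-trivial translations preserves $70$ subsets of size $8$, all with sum zero. The $30$ affine hyperplanes arise seven times and the others once, and $15\cdot70-6\cdot30=870$.
\end{proof}

\begin{prop}\label{deleted}
In the situation of Theorem $\ref{main}${\rm(i)}, $G$ has a regular orbit if and only if none of {\rm(a)--(c)} holds with $b=1$.
\end{prop}

\begin{proof}
As in \cite{FOS,Glu}, we consider the multiset of coordinates of a vector $v\in\F_q^n$ with sum zero. Call $v$ \emph{regular} if its image in $V$ has trivial stabiliser. A regular $v$ either has distinct coordinates (type I) or has exactly one pair of equal coordinates (type II), since otherwise it is fixed by a non-trivial element of $A_n$.

Let $Y$ be the projection of $G$ to $\F_q^*$, and let $\Lambda$ be the group of maps $a\mapsto\lambda a+\mu$, with $\lambda\in Y$ and $\mu\in\F_q$, that preserve the multiset. Necessarily $\mu=0$ if $p\nmid n$. An element $(g,\lambda)$ fixes the image of $v$ exactly when $\lambda vg-v$ is constant. So a vector of type I with $\Lambda=1$ is regular, and if $S_n\leq G$, then $Y=Z$ and there are no other regular vectors. If $S_n\not\leq G$, then a vector of type II is regular exactly when $\Lambda=1$, because each element of $\Lambda$ is induced by permutations of both parities.

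Put $m:=q-n$. If $m\leq-2$, neither type occurs. Otherwise $q\geq4$, so the elements of $\F_q$ have sum zero. If $m=-1$, only type II occurs, the repeated value is $0$, and $\Lambda=Y$. So there is a regular vector exactly when $G=A_n$. If $m=0$, only type I occurs, and a non-trivial translation induces an even permutation, so there is no regular vector.

If $m\geq3$, apply Lemma \ref{rigid} with $k=\min(m,n)$, taking a complement if necessary. This gives a regular vector unless
\begin{equation}\label{exc}
(m,p)=(3,3),\qquad(m,p)=(4,2)\qquad\text{or}\qquad(n,q)=(8,16).
\end{equation}
So assume that $m\in\{1,2\}$ or that \eqref{exc} holds.

Let $S_n\leq G$. The values omitted by a vector of type I form an $m$-set with sum zero. If $m=1$, this set is $\{0\}$ and $\Lambda=Z$. If $m=2$, then $p$ must be odd, the set is $\{a,-a\}$, and $\Lambda=Z\cap\{\pm1\}$. If \eqref{exc} holds, then $\Lambda\neq1$ by Lemma \ref{rigid}. This gives (c).

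Let $S_n\not\leq G$. We seek a vector of type II with $\Lambda=1$. If $m=1$, omit distinct non-zero values $a,a'$ with $a+a'\neq0$, and repeat $a+a'$. If $m=2$ and $p$ is odd, omit $0$ as well. In both cases $\Lambda$ fixes $0$ and $a+a'$, so it is trivial.

In the remaining cases $p\mid n$, so we may assume that the repeated value is $0$. The omitted values then form an $(m+1)$-subset $C$ of $\F_q^*$ with sum zero, and $\Lambda$ is the stabiliser of $C$ in $Y$, so $|\Lambda|$ divides $m+1$. If $m=p=2$, take $C=\{1,\theta,1+\theta\}$ with $\theta^4\neq\theta$. In the other cases with $p=2$ we have $n-2\in\{6,q-6\}$. Lemma \ref{rigid} gives a rigid $(n-2)$-set with sum zero, and we use a translate of it avoiding $0$ as the set of unrepeated values.

Finally, let $m=p=3$, so that $\Lambda=1$ unless $C=-C$. If $q\geq27$, let $C$ consist of three elements independent over $\F_3$ and minus their sum. If $q=9$, there are $14$ subsets of size $4$ with sum zero, of which $8$ contain $0$. The other six are the sets $\{\pm a,\pm a'\}$, so $\Lambda=1$ exactly when $Y=1$, that is, when $G=A_6$. No vector of type I is regular here, since translations of order $3$ induce even permutations.
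\end{proof}

\section{Covering groups}\label{s:cover}

In this section $Z(N)\neq1$, and by \S\ref{s:small} we may assume that $d\geq4$.

\subsection{Triple covers}

\begin{prop}\label{triple}
If $N$ is $3.A_6$ or $3.A_7$, then the table is correct.
\end{prop}

\begin{proof}
If $q=4$, then $G=N$ and Theorem \ref{FOS} applies. Otherwise $q\geq13$ or $(n,q)=(6,7)$. A Sylow $3$-subgroup of $N$ is extraspecial. So if $\bar x$ has order $3$, then $x$ is conjugate to its multiples by $Z(N)$, and has three eigenspaces of dimension $d/3$. In particular $d\geq6$. For $q\geq13$, Lemma \ref{codim} gives
\[\Sigma<105(q^{-2}+q^{-4})+3\cdot175q^{-4}+2\cdot246q^{-3}<1.\]
Let $(n,q)=(6,7)$. If $d\geq9$, then $\Sigma<242\cdot7^{-3}<1$. If $d=6$, the character has values $2,0,1$ on elements of order $2,3,5$, which therefore fix $408$, at most $24$, and $8$ points. Now $45\cdot408+40\cdot24+36\cdot8=19608$ is the total number of points. Some point is counted twice, since any two $4$-subspaces meet, so $V$ is good.
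\end{proof}

\subsection{Covers with centre of even order}

\begin{lemma}\label{nine}
If $N=2.A_9$, $d=8$ and $q=9$, then $V$ is good.
\end{lemma}

\begin{proof}
In characteristic $3$, the group $N$ has a unique faithful irreducible module of dimension $8$, and this extends to a module $V_0=\F_3^8$ for $H:=2.S_9^-$. So $V=V_0\otimes\F_9$ and $G\leq H\F_9^*$, and $N$ preserves a non-degenerate bilinear form. A lift $t\in H$ of a transposition has eigenvalues $\pm i$, where $i^2=-1$. Its eigenspaces are irreducible $4$-dimensional modules for $2.A_7$. These are not self-dual, so they are totally isotropic. Hence $t$, and therefore $H$, preserves the form.

Let $L=\PSL_2(7)$ act transitively on eight of the letters. Its involutions have type $2^4$ and lift to involutions, so $L$ lifts to a subgroup of $N$. The Brauer character of $V_0$ has values $0,0,1$ on elements of $L$ of order $2,4,7$, so $V_0\downarrow L$ has composition factors of dimensions $1$ and $7$. These are self-dual and distinct, so $V_0$ is their orthogonal sum. Thus $L$ fixes a non-isotropic vector $v$.

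The stabiliser $K$ of $v$ in $H$ embeds in $S_9$, and its image contains no double transposition, because $-1\notin K$. A subgroup of $S_9$ containing $L$ is $2$-transitive of degree $8$ or $3$-transitive of degree $9$. So it is $L$, $\PGL_2(7)$ or $\AGL_3(2)$, or it contains $A_8$. Since $\AGL_3(2)$ contains double transpositions, $K$ embeds in $\PGL_2(7)$. Hence $K$ has at most $77$ subgroups of order $2$ or $3$, each fixing at most $81$ vectors of $V_0$ by Lemma \ref{spin}, and $8$ subgroups of order $7$, each fixing $9$. As $77\cdot81+8\cdot9<3^8$, there is a base $\{v,w\}$ for $H$ on $V_0$.

The vector $v+\theta w$ is isotropic for at most two values of $\theta$, so we may choose $\theta\in\F_9\setminus\F_3$ for which it is not. An element of $H$ fixing $\gen{v+\theta w}$ acts on it as $\pm1$, and so equals $\pm1$.
\end{proof}

\begin{prop}\label{double}
If $|Z(N)|$ is even, then the table is correct.
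\end{prop}

\begin{proof}
By Lemma \ref{spin} we may assume that $q^{d/2}<2\pi_n$. If $n\geq8$, then Theorem \ref{KT} forces $n=9$, $d=8$ and $q\in\{9,11\}$; for $n\geq13$ we use $\pi_n<n!$. By the character tables, the cases with $n\leq7$ are:
\begin{itemize}
\item $\bG=A_7$, and either $(d,q)=(6,9)$, or $d=4$ and $q\in\{9,11,23,25,29\}$;
\item $n=6$, $d=4$ and $q\in\{7,9,11,13,17\}$;
\item $n=5$, $d=4$ and $q\in\{7,9\}$.
\end{itemize}
The case $(n,d,q)=(9,8,9)$ is Lemma \ref{nine}, and for $(7,4,9)$ the group $N$ has no regular orbit by Theorem \ref{FOS}.

A double transposition has a lift with square $-1$, so it fixes no point if $q\equiv3\pmod4$. Together with the last part of Lemma \ref{count}, this gives the following upper bounds for $q^{d/2}\Sigma$. Each is less than $q^{d/2}$.
\[
\begin{array}{ccccccc}
(9,8,11)&(7,6,9)&(7,4,23)&(7,4,29)&(6,4,17)&(5,4,9)&(5,4,7)\\ \hline
13954&631&421&751&226&66&46
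\end{array}
\]

In the six remaining cases $d=4$ and $n\in\{6,7\}$. If $p\neq3$, we may label the letters so that $V$ is the reduction of a complex basic spin module. Elements of order $3$ in $N$ of types $3$ and $3^2$ then have eigenvalues $\omega,\omega,\omega^2,\omega^2$ and $1,1,\omega,\omega^2$. Elements of order $7$ have distinct eigenvalues, and for $p\neq5$ the eigenvalues of an element of order $5$ are the four primitive fifth roots of unity.

\emph{Case $(n,q)=(7,25)$.} The elements of $\mathcal X$ fix at most $140\cdot52+140\cdot28+126\cdot26+120\cdot4=14956$ of the $16276$ points.

\emph{Case $(7,11)$.} If $5\mid z$, then $|G|>|V|$. Otherwise $G=N$. Let $v$ be an eigenvector of an element of order $5$. The stabiliser of $\gen v$ in $A_7$ has odd order and contains a $5$-cycle, so it has order $5$. Since the eigenvalue is not $1$, the orbit of $v$ is regular.

\emph{Case $(6,11)$.} At most $30\cdot24+40\cdot12+36\cdot4=1344$ of the $1464$ points are fixed.

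\emph{Case $(6,13)$.} The non-trivial elements of $A_6$ fix at most $65\cdot28+20\cdot16=2140$ of the $2380$ points. We claim that the odd involutions fix no others. An eigenspace in $V$ of a lift of an odd involution is a faithful $2$-dimensional module for a subgroup $2.A_4$ of $N$. The seven subgroups of prime order in $A_4$ fix disjoint pairs of its points, and these account for all $14$. So $V$ is good.

\emph{Case $(6,9)$.} Here $\bG=S_6$, and $V\downarrow N$ is the sum of the natural module of $N=\SL_2(9)$ and its Frobenius twist. Identify $V$ with the set of pairs $(a,b)$ of vectors in $\F_9^2$, so that the scalar $\lambda$ acts as $(a,b)\mapsto(\lambda a,\lambda^3b)$. There are $5760$ pairs with trivial stabiliser in $N$, and their $N$-orbits are determined by $\det(a,b)$. A scalar of order $4$ preserves each of these orbits, so $G$ has no regular orbit if $4\mid z$. If $z=2$, then $G\setminus N$ contains at most $60$ involutions, each fixing $81$ vectors. Since $60\cdot81<5760$, there is a regular orbit.

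\emph{Case $(6,7)$.} Elements of order $2$ or $5$ in $A_6$ fix no points, so point stabilisers in $A_6$ are $3$-groups. A Sylow $3$-subgroup fixes four independent points, and its non-trivial elements together fix the $40$ points on the edges of this tetrahedron. The ten Sylow $3$-subgroups intersect trivially in pairs, so these ten sets are disjoint and cover all $400$ points. Thus there is no regular orbit if $3\mid z$.

Otherwise $z=2$. Let $x\in N$ be a lift of order $3$ of a $3$-cycle, and let $v$ be an eigenvector of $x$ that does not span a vertex of its tetrahedron. The stabiliser of $\gen v$ in $A_6$ is $\gen{\bar x}$, and that of $v$ in $N$ is trivial. A non-trivial element of $G$ fixing $v$ is thus an involution that normalises $\gen x$. It centralises $x$, since $vx\neq vx^{-1}$, so it maps to a transposition and $G=2.S_6^+$. But the basic spin characters of $2.S_6^+$ take the values $\pm\sqrt3$ on lifts of $6$-cycles \cite{HH}, and $3$ is not a square in $\F_7$. So the orbit of $v$ is regular.
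\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

Part (i) follows from Lemma \ref{base} and Proposition \ref{deleted}. For (ii), Proposition \ref{prime} deals with $q=p\leq n$. For all other $q$, the table is correct by Lemmas \ref{natural} and \ref{three} when $d\leq3$, and by Propositions \ref{odd}, \ref{even}, \ref{A12}, \ref{triple} and \ref{double} when $d\geq4$. By Lemma \ref{base}, $b(G)$ is the least $b$ such that $(G,V\otimes\F_{q^b})$ does not appear in Table \ref{tab}, and this gives the stated values.\qed

\section{Comments on computations}\label{s:comments}

Machine computation enters only through the results quoted from the literature, chiefly Theorems \ref{FOS} and \ref{reduction} and the character tables. In particular, the entry for $(N,d,q)=(2.A_8,8,5)$ is taken from \cite{FOS}. That paper distinguishes the two double covers of $S_8$ here, whereas \cite{Lee1} lists only the group containing all scalars.

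We have not considered central extensions of $\PGL_2(9)$, $M_{10}$ or $\mathrm{Aut}(A_6)$, for which see \cite{Lee1}. Nor have we considered semilinear groups that act non-trivially on their own scalar subgroup.

\end{document}
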